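\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Sp}{\mathsf S}
\newcommand{\DD}{\mathsf D}
\newcommand{\mm}{\mathsf m}
\newcommand{\MM}{\mathrm M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title[Bilinear wavelet representation by telescoping]{Bilinear Wavelet Representation by Telescoping}
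\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B20. Secondary: 42B25}
\keywords{Wavelet representation, bilinear singular integrals, $T(1)$ theorems, Leibniz rules, sparse domination}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Di Plinio, Green and Wick which writes a smooth bilinear Calder\'on-Zygmund form as a finite sum of wavelet forms and paraproducts. The product rule is applied twice to an approximate identity. The first application diagonalizes the form, and the second produces the cancellation of the wavelets. The same two formulas lead to the weighted Sobolev estimates of integer and fractional order.
\end{abstract}

\maketitle

\section{Introduction}

Representation theorems reduce the study of Calder\'on-Zygmund (CZ) operators to that of explicit models. The dyadic theorems of Hyt\"onen \cite{Hyt} and of Li, Martikainen, Ou and Vuorinen \cite{LMOV} use infinitely many Haar shifts. With smooth wavelets, finitely many models are enough, and the models inherit the regularity of the kernel. This was shown by Di Plinio, Wick and Williams \cite{DWW} for linear operators, and by Di Plinio, Green and Wick \cite{DGW} for bilinear ones. The cancellative models of \cite{DGW} are the \emph{wavelet forms}
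\[
U(f,g,h)=\int_0^\infty\!\!\int_{\R^d}\ip{f\otimes g}{\nu_{w,t}}\ip{h}{\phi_{w,t}}\frac{\dd w\dd t}{t},
\]
in which $\phi$ is a mother wavelet and $\nu_{w,t}$ is a function of two variables, localized at position $w$ and scale $t$, with vanishing moments in one of them. The purpose of this article is a simpler proof of the main result of \cite{DGW}. Its precise statement is Theorem \ref{t:rep} below.

\begin{theorem*}
Let $0<\eta<\delta$. Every $(k_1,k_2,\delta)$ CZ form is the sum of its paraproducts and of six wavelet forms of smoothness $(\min\{k_1,k_2\},\eta)$.
\end{theorem*}

The proof in \cite{DGW} expands all three arguments in wavelets. A factorization lemma turns the expansion into twelve integrals over two scales, each of which is cut into five pieces. Matrix coefficients with Taylor corrections are estimated in three regions, and two averaging lemmas reassemble them into the functions $\nu_{w,t}$. The multilinear treatment in \cite{FGW} relies on the same lemmas, and \cite{DGW2} follows this approach with orthonormal wavelets.

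Our proof never evaluates the form on functions of different scales. Let $\Phi_t$ be the approximate identity with $-t\partial_t\Phi_t=\phi_t*\phi_t$. Differentiating $\Lambda(\Phi_t*f,\Phi_t*g,\Phi_t*h)$ in $t$ gives three terms. Each already has the shape of $U$, with the explicit function
\[
(x,y)\mapsto\Lambda(\Phi_{x,t},\Phi_{y,t},\phi_{w,t})
\]
in place of $\nu_{w,t}$. Its decay follows from one use of Taylor's formula, and its moments are the values of $\Lambda$ on polynomials. After the paraproducts are removed, these moments vanish jointly in $(x,y)$. Differentiating $\Phi_s\otimes\Phi_s$ in $s$ then splits the function into a part which is cancellative in $x$ and a part which is cancellative in $y$. This accounts for all $3\times2$ wavelet forms.

We also derive the principal application of \cite{DGW}, the Sobolev estimates with bilinear Muckenhoupt weights; see Theorem \ref{t:sob}. The second differentiation is what decides, scale by scale, which input receives the derivatives.

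The tools are classical. Telescoping an approximate identity goes back to David and Journ\'e \cite{DJ} and underlies the algorithm of Beylkin, Coifman and Rokhlin \cite{BCR}. It is used for multilinear $T(1)$ and $T(b)$ theorems by Hart \cite{Hart} and by Grau de la Herr\'an, Hart and Oliveira \cite{GHO}. The second splitting is the high-low decomposition of Coifman and Meyer \cite{CM}, applied here to a molecule, and Lemma \ref{l:conv} is an almost orthogonality estimate of the kind found in \cite{FJW}. Our contribution is the observation that these two steps give the whole representation of \cite{DGW}.

\subsection*{Organization}
Section \ref{s:wave} contains the splitting of molecules, and Section \ref{s:rep} proves the representation theorem. These two sections are self-contained apart from $H^1$--$\BMO$ duality. Section \ref{s:sob} deduces the Sobolev estimates from sparse bounds, which are proved in Section \ref{s:sparse}. There we quote general facts on weights and the weak type of the linear intrinsic square function. No lemma of \cite{DGW} and no $T(1)$ theorem is used. Section \ref{s:comments} collects some comments.

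\section{Wavelets}\label{s:wave}

Fix integers $k_1,k_2\ge0$ and put
\[
k=\min\{k_1,k_2\},\qquad L=k_1+k_2 .
\]
We write $\ip fg=\int fg$, $\widehat f(\xi)=\int f(x)e^{-ix\xi}\dd x$ and $\av x=1+|x|$. The set $Z^d=\R^d\times(0,\infty)$ of points $z=(w,t)$ carries the measure $\dd\mu=\dd w\dd t/t$. For $u$ on $\R^d$ and $N$ on $\R^{2d}$, set
\[
u_z(x)=t^{-d}u\Big(\frac{x-w}t\Big),\qquad N_z(x,y)=t^{-2d}N\Big(\frac{x-w}t,\frac{y-w}t\Big),
\]
and abbreviate the subscript $(0,t)$ to $t$. A superscript indexes a family, so $N^z_z$ is the function $N^z$ moved to $z$. Bounds on families are always uniform in $z$.

The mother wavelet is $\phi=\Delta^n\phi_0$. Here $\phi_0\in C_c^\infty(B(0,\frac12))$ is real and radial, $n>L$ is large in terms of $d$ and $L$, and $\int_0^\infty\widehat\phi(s\xi)^2\dd s/s=1$ for $\xi\neq0$. Let $\psi=\phi*\phi$. As in \cite{FJW,DGW}, define $\Phi$ by
\[
\widehat\Phi(\xi)=\int_1^\infty\widehat\psi(s\xi)\frac{\dd s}s=1-\int_0^1\widehat\psi(s\xi)\frac{\dd s}s,\qquad\xi\ne0.
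\]
The first expression decays rapidly, so $\Phi$ is smooth. The second shows that $\Phi$ is supported in the closed unit ball and that $\widehat\Phi=1+O(|\xi|^{4n})$. Hence $\Phi_t*p=p$ for polynomials $p$ of degree at most $L$. Moreover, $\Phi$ is even and
\begin{equation}\label{e:deriv}
-t\partial_t\Phi_t=\psi_t,\qquad\psi_t*h=\int_{\R^d}\ip h{\phi_{w,t}}\phi_{w,t}\dd w .
\end{equation}

\subsection{Molecules and wavelet forms}

\begin{definition}
For $\rho>0$, a smooth function $N$ on $\R^{2d}$ is a \emph{$\rho$-molecule} if
\[
|\partial^\alpha N(X)|\lesssim_\alpha\av X^{-2d-\rho}\qquad\text{for all }\alpha.
\]
It is \emph{balanced} if it annihilates the polynomials on $\R^{2d}$ of degree less than $\rho$. A smooth function on $\R^d$ or $\R^{2d}$ is \emph{rapid} if it and each of its derivatives is $O(\av\cdot^{-4d-L-3})$.
\end{definition}

A measurable family of molecules defines the form
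\begin{equation}\label{e:V}
V(f,g,h)=\int_{Z^d}\ip{f\otimes g}{N^z_z}\ip h{\phi_z}\dd\mu(z).
\end{equation}
The integral converges absolutely and is continuous on Schwartz triples, because
\begin{gather*}
|\ip{f\otimes g}{N^z_z}|\lesssim\min\{\|f\|_\infty\|g\|_\infty,\ t^{-2d}\|f\|_1\|g\|_1\},\\
\int|\ip h{\phi_{w,t}}|\dd w\lesssim\min\{t\|\nabla h\|_1,\|h\|_1\}.
\end{gather*}
Following \cite{DGW}, a \emph{$(k,\eta)$-smooth wavelet form} is a form \eqref{e:V}, with its arguments in any order, whose functions $N^z$ satisfy
\[
|\partial^\alpha N^z(X)|+\sup_{0<|Y|\le1}\frac{|\partial^\alpha N^z(X+Y)-\partial^\alpha N^z(X)|}{|Y|^\eta}\lesssim\av X^{-2d-k-\eta},\qquad|\alpha|\le k,
\]
and $\int y^\beta N^z(x,y)\dd y=0$ for $|\beta|\le k$. The displayed bound holds for all $(k+\eta)$-molecules when $0<\eta\le1$.

\subsection{Splitting of molecules}

\begin{lemma}\label{l:conv}
Let $\rho\in(0,L+1)$ be a noninteger, $N$ a balanced $\rho$-molecule, and $\Xi$ a rapid function on $\R^{2d}$ with mean zero. Then
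\begin{equation}\label{e:conv}
|\partial^\alpha(\Xi_s*N)(X)|\lesssim_\alpha\min\{s,1\}\,(1+s+|X|)^{-2d-\rho}.
\end{equation}
Consequently, $\int_0^\infty s^\sigma\,\Xi_s*N\,\frac{\dd s}s$ is a $\rho'$-molecule whenever $\sigma\ge0$ and $0<\rho'<\rho-\sigma$.
\end{lemma}

\begin{proof}
Derivatives of $N$ are again balanced $\rho$-molecules, so we take $\alpha=0$. For $s\le1$, write $\Xi_s*N(X)=\int\Xi(Y)[N(X-sY)-N(X)]\dd Y$. The bracket is $O(s\av Y^{2d+\rho+1}\av X^{-2d-\rho})$, which gives \eqref{e:conv}.

For $s\ge1$, put $R=s+|X|$ and $j=\lfloor\rho\rfloor$. Let $P$ be the Taylor polynomial of degree $j$ of $Y\mapsto\Xi_s(X-Y)$ at the origin. Then
\[
\Xi_s*N(X)=\int[\Xi_s(X-Y)-P(Y)]N(Y)\dd Y .
\]
We have $|\partial^\beta\Xi_s|\lesssim(s+|\cdot|)^{-2d-|\beta|}$ for $|\beta|\le j+1$. So the bracket is $O(|Y|^{j+1}R^{-2d-j-1})$ for $|Y|\le R/2$, and is at most $|\Xi_s(X-Y)|+O(|Y|^jR^{-2d-j})$ for $|Y|>R/2$. As $j<\rho<j+1$, each region contributes $O(R^{-2d-\rho})$.

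The last assertion holds because $(1+s+|X|)^{-2d-\rho}\le(1+s)^{\rho'-\rho}\av X^{-2d-\rho'}$.
\end{proof}

\begin{proposition}\label{p:split}
Let $N$ and $\rho$ be as in Lemma \ref{l:conv}. Then
\begin{equation}\label{e:split}
N=\int_0^\infty(\psi\otimes\Phi)_s*N\,\frac{\dd s}s+\int_0^\infty(\Phi\otimes\psi)_s*N\,\frac{\dd s}s .
\end{equation}
Both terms are $\rho'$-molecules for every $\rho'\in(0,\rho)$. The moments of order less than $\rho$ vanish in $x$ for the first term, and in $y$ for the second.
\end{proposition}

\begin{proof}
The function $(\Phi\otimes\Phi)_s*N$ tends to $N$ as $s\to0$ and to $0$ as $s\to\infty$. By \eqref{e:deriv} and the product rule, integrating its derivative in $s$ gives \eqref{e:split}. Lemma \ref{l:conv} gives the decay. Each integrand inherits the vanishing moments of $\psi$ in the corresponding variable, and \eqref{e:conv} justifies Fubini's theorem.
\end{proof}

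\section{Representation Formula}\label{s:rep}

We first recall the setting of \cite{DGW}. Lowering $\delta$ if necessary, we assume $0<\delta<1$.

\subsection{Singular integrals}
For $x=(x_0,x_1,x_2)$ let $\diam x=\max_{i,j}|x_i-x_j|$. A continuous trilinear form $\Lambda$ on the Schwartz space $\Sch$ is an \emph{$(L,\delta)$ SI form} if
\[
\Lambda(f,g,h)=\int K(x)h(x_0)f(x_1)g(x_2)\dd x
\]
for all $f,g,h\in C_c^\infty$ whose three supports have no common point, where
\[
|\partial_{x_i}^\kappa K(x)|\lesssim(\diam x)^{-2d-|\kappa|},\qquad
|\partial_{x_i}^\kappa K(x')-\partial_{x_i}^\kappa K(x)|\lesssim\frac{|x'-x|^\delta}{(\diam x)^{2d+|\kappa|+\delta}} .
\]
Here $i=0,1,2$, $|\kappa|\le L$, and $x'$ differs from $x$ only in the $i$-th entry, by at most $\frac14\diam x$. The form is \emph{weakly bounded} if $t^{2d}|\Lambda(f_z,g_z,h_z)|\lesssim1$ for all $z$ and all $f,g,h\in C_c^\infty(B(0,1))$ of $C^1$ norm at most one. Both properties pass to the adjoints
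\[
\Lambda^{0*}=\Lambda,\qquad\Lambda^{1*}(f,g,h)=\Lambda(h,g,f),\qquad\Lambda^{2*}(f,g,h)=\Lambda(f,h,g).
\]

Subtracting from $K(\cdot,x_1,x_2)$ its Taylor polynomial of degree $L$ at the origin, which $\phi$ annihilates, gives
\begin{equation}\label{e:taylor}
\Big|\int K(x_0,x_1,x_2)\phi(x_0)\dd x_0\Big|\lesssim(|x_1|+|x_2|)^{-2d-L-\delta},\qquad|x_1|+|x_2|\ge4 .
\end{equation}
For $\zeta\in Z^d$ and polynomials $p,q$ with $\deg p+\deg q\le L$, one defines as usual
\begin{equation}\label{e:poly}
\Lambda(p,q,\phi_\zeta)=\lim_{R\to\infty}\Lambda(p_R,q_R,\phi_\zeta).
\end{equation}
Here $p_R\in C_c^\infty$ equals $p$ on $B(0,R)$, $|p_R|\lesssim\av\cdot^{\deg p}$ uniformly in $R$, and likewise for $q_R$. By \eqref{e:taylor}, moved to $\zeta$, two choices of truncations with parameters at least $R$ give values differing by $O(R^{-\delta})$. So the limit exists and does not depend on the truncations.

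\subsection{Calder\'on-Zygmund forms}
Let $\Gamma$ be the set of $\gamma=(\gamma_1,\gamma_2)\in\N^d\times\N^d$ with $|\gamma_1|\le k_1$ and $|\gamma_2|\le k_2$. Write $\kappa\prec\gamma$ if $|\kappa_1|\le|\gamma_1|$, $|\kappa_2|\le|\gamma_2|$ and $|\kappa|<|\gamma|$. Fix $\vartheta^\alpha\in C_c^\infty(\R^d)$ with $\int x^\beta\vartheta^\alpha=\delta_{\alpha\beta}$ for $|\beta|\le|\alpha|$, and let $\Theta^\gamma=\vartheta^{\gamma_1}\otimes\vartheta^{\gamma_2}$. Let $\partial^{-\gamma}$ be the Fourier multiplier with symbol $\xi^{\gamma_1+\gamma_2}|\xi|^{-2|\gamma|}$. The \emph{paraproduct} of order $\gamma$ with symbol $b\in\BMO$ is
\[
\Pi_{b,\gamma}(f,g,h)=\int_{Z^d}\ip b{(\partial^{-\gamma}\phi)_z}\ip{f\otimes g}{\Theta^\gamma_z}\ip h{\phi_z}\dd\mu(z).
\]
Since $\partial^{-\gamma}\phi$ is a test function with mean zero, the first factor is bounded. Thus $\Pi_{b,\gamma}$ has the form \eqref{e:V}.

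\begin{definition}\label{d:cz}
A weakly bounded $(L,\delta)$ SI form $\Lambda$ is a \emph{$(k_1,k_2,\delta)$ CZ form} if there are $b^i_\gamma\in\BMO$, for $i=0,1,2$ and $\gamma\in\Gamma$, such that for all $\zeta\in Z^d$
\[
\Big(\Lambda-\sum_{j=0}^2\sum_{\kappa\prec\gamma}\Pi^{j*}_{b^j_\kappa,\kappa}\Big)^{i*}(x^{\gamma_1},y^{\gamma_2},\phi_\zeta)=\ip{b^i_\gamma}{\partial^{-\gamma}(\phi_\zeta)} .
\]
\end{definition}

In \cite{DGW} weak boundedness and this identity are required for larger classes of test functions, so every CZ form in that sense is covered.

\subsection{Smooth representation theorem}

\begin{theorem}\label{t:rep}
Let $\Lambda$ be a $(k_1,k_2,\delta)$ CZ form and $0<\eta<\delta$. There are $(k,\eta)$-smooth wavelet forms $U^1,\dots,U^6$ such that, on $\Sch\times\Sch\times\Sch$,
\[
\Lambda=\sum_{i=1}^6U^i+\sum_{i=0}^2\sum_{\gamma\in\Gamma}\Pi^{i*}_{b^i_\gamma,\gamma} .
\]
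\end{theorem}

The statement in \cite[\S3.3]{DGW} allows six wavelet forms of each smoothness $(j,\eta)$, $k\le j\le L$. It follows by taking those with $j>k$ to be zero.

The first lemma is the diagonalization. It needs no testing condition on polynomials.

\begin{lemma}\label{l:three}
Let $\Lambda$ be a weakly bounded $(L,\delta)$ SI form. Define $N^z$ by
\[
N^z_z(x,y)=\Lambda(\Phi_{x,t},\Phi_{y,t},\phi_z),\qquad z=(w,t),
\]
and let $V[\Lambda]$ be the corresponding form \eqref{e:V}. Then:
\begin{itemize}
\item[(i)] the functions $N^z$ are $(L+\delta)$-molecules;
\item[(ii)] $\ip{p\otimes q}{N^z_z}=\Lambda(p,q,\phi_z)$ for polynomials with $\deg p+\deg q\le L$;
\item[(iii)] $\Lambda=\sum_{i=0}^2V[\Lambda^{i*}]^{i*}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The form $(f,g,h)\mapsto t^{2d}\Lambda(f_z,g_z,h_z)$ satisfies the hypotheses with the same constants, so we may take $z=(0,1)$. Then
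\[
\partial_x^\alpha\partial_y^\beta N^z(x,y)=\pm\Lambda\big(\partial^\alpha\Phi(\cdot-x),\partial^\beta\Phi(\cdot-y),\phi\big).
\]
If $|x|+|y|\le6$, this is $O(1)$ by weak boundedness. Otherwise the kernel representation applies, and \eqref{e:taylor} gives $O((|x|+|y|)^{-2d-L-\delta})$.

(ii) For $f,g\in C_c^\infty$, continuity of $\Lambda$ gives
\begin{equation}\label{e:N}
\ip{f\otimes g}{N^z_z}=\Lambda(\Phi_t*f,\Phi_t*g,\phi_z).
\end{equation}
Take $f=p_R$, $g=q_R$ and let $R\to\infty$. The left side converges to $\ip{p\otimes q}{N^z_z}$ by (i). Since $\Phi_t$ reproduces $p$ and $q$, the functions $\Phi_t*p_R$ and $\Phi_t*q_R$ are truncations of $p$ and $q$ with parameter $R-t$. So the right side converges to $\Lambda(p,q,\phi_z)$.

(iii) Both sides are continuous on Schwartz triples, so let $f,g,h\in C_c^\infty$. Put
\[
E(t)=\Lambda(\Phi_t*f,\Phi_t*g,\Phi_t*h).
\]
As $t\to0$, $E(t)\to\Lambda(f,g,h)$. For large $t$, each argument of $E(t)$ equals $u_{2t}$ for some $u\in C_c^\infty(B(0,1))$ of bounded $C^1$ norm. Hence $E(t)=O(t^{-2d})$, and
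\[
\Lambda(f,g,h)=\int_0^\infty-tE'(t)\frac{\dd t}t.
\]
By the product rule, $-tE'(t)$ is a sum of three terms. By \eqref{e:deriv} and \eqref{e:N}, the one in which $h$ is differentiated is
\[
\Lambda(\Phi_t*f,\Phi_t*g,\psi_t*h)=\int_{\R^d}\ip{f\otimes g}{N^z_z}\ip h{\phi_z}\dd w,
\]
and it integrates to $V[\Lambda](f,g,h)$. The other two are the same expression for $\Lambda^{1*}$ and $\Lambda^{2*}$.
\end{proof}

The second lemma verifies the properties of paraproducts on which Definition \ref{d:cz} is modeled.

\begin{lemma}\label{l:para}
Let $b\in\BMO$ and $\kappa,\gamma\in\Gamma$. Then $\Pi_{b,\kappa}$ is a weakly bounded $(L,\delta)$ SI form. It vanishes on each ordering of $(x^{\gamma_1},y^{\gamma_2},\phi_\zeta)$ in which $\phi_\zeta$ is not last. Unless $\kappa\prec\gamma$,
\begin{equation}\label{e:paratest}
\Pi_{b,\kappa}(x^{\gamma_1},y^{\gamma_2},\phi_\zeta)=\delta_{\kappa\gamma}\ip b{\partial^{-\gamma}(\phi_\zeta)}.
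\end{equation}
\end{lemma}

\begin{proof}
The kernel is $K(x)=\int c(z)\phi_z(x_0)\Theta^\kappa_z(x_1,x_2)\dd\mu(z)$ with $c$ bounded. The integrand vanishes unless $t\gtrsim\diam x$ and $|w-x_0|\le t$. Hence $|\partial^\alpha K(x)|\lesssim(\diam x)^{-2d-|\alpha|}$ for every $\alpha$.

For weak boundedness, rescale to test functions on the unit ball. The integrand defining $\Pi_{b,\kappa}$ vanishes unless $|w|\lesssim1+t$. It is $O(t)$ for $t\le1$, since $\phi$ has mean zero, and $O(t^{-3d})$ for $t\ge1$.

Now fix $\zeta$ and evaluate $\Pi_{b,\kappa}$ on an ordering of $(p_R,q_R,\phi_\zeta)$, with $p=x^{\gamma_1}$, $q=y^{\gamma_2}$ and $R$ large. Again $|w|\lesssim1+t$ on the support of the integrand, which is $O(t)$ for $t\le1$. For $t\ge1$ it is $O(t^L\cdot t^{-d-L-1})$, by the growth of $p_R,q_R$ and the vanishing moments of $\phi_\zeta$. So the limit \eqref{e:poly} can be taken inside the integral. The result is zero if $\phi_z$ is paired with a polynomial.

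If $\kappa\prec\gamma$ fails, then $\ip{x^{\gamma_1}y^{\gamma_2}}{\Theta^\kappa_z}=t^{|\gamma|}\delta_{\kappa\gamma}$. The left side of \eqref{e:paratest} is therefore
\[
\delta_{\kappa\gamma}\int_{Z^d}\ip b{\partial^{-\gamma}(\phi_z)}\ip{\phi_\zeta}{\phi_z}\dd\mu(z).
\]
Now $\|\partial^{-\gamma}(\phi_z)\|_{H^1}\lesssim t^{|\gamma|}$ and $\int|\ip{\phi_\zeta}{\phi_z}|\dd w\lesssim\min\{t,t^{-L-1}\}$. So the integral $\int\ip{\phi_\zeta}{\phi_z}\partial^{-\gamma}(\phi_z)\dd\mu$ converges absolutely in $H^1$. Taking Fourier transforms shows that it equals $\partial^{-\gamma}(\phi_\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rep}]
Let $\Lambda_0=\Lambda-\sum_i\sum_{\gamma\in\Gamma}\Pi^{i*}_{b^i_\gamma,\gamma}$. By Lemma \ref{l:para} and Definition \ref{d:cz}, this is a weakly bounded $(L,\delta)$ SI form with
\[
\Lambda_0^{i*}(x^{\gamma_1},y^{\gamma_2},\phi_z)=0,\qquad i=0,1,2,\quad\gamma\in\Gamma,\quad z\in Z^d .
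\]
The set $\Gamma$ contains every $\gamma$ with $|\gamma|\le k$. By Lemma \ref{l:three}, $\Lambda_0$ is therefore a sum of three forms \eqref{e:V}, with permuted arguments, built on balanced $(k+\delta)$-molecules. Proposition \ref{p:split}, with $\rho'=k+\eta$, splits each of them into two $(k,\eta)$-smooth wavelet forms.
\end{proof}

\section{Sobolev Space Bounds}\label{s:sob}

\subsection{Weight classes and sparse forms}
Write $\av f_{r,Q}=|Q|^{-1/r}\|f\|_{L^r(Q)}$, omitting $r$ when it equals $1$. Let $1\le r_i<p_i\le\infty$ for $i=1,2$, and $\frac1p=\frac1{p_1}+\frac1{p_2}>0$. A pair of weights $\vec v=(v_1,v_2)$ belongs to $A_{\vec p,\vec r}$ if
\[
[\vec v]=\sup_{Q\text{ cube}}\av{v_1v_2}_{p,Q}\av{v_1^{-1}}_{e_1,Q}\av{v_2^{-1}}_{e_2,Q}<\infty,\qquad\frac1{e_i}=\frac1{r_i}-\frac1{p_i}.
\]
The class $A_{\vec p}$ is the case $r_1=r_2=1$, and it contains all the others. In the notation of \cite{DGW}, $v_3=(v_1v_2)^{-1}$ and $r_3=1$.

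Let $Q^{(j)}$ be the $j$-th ancestor of a dyadic cube $Q$. A family of dyadic cubes is \emph{sparse} if its members have pairwise disjoint subsets $E_Q$ with $|E_Q|\ge|Q|/2$. With suprema over sparse families, set
\begin{align*}
\Sp_{\vec r}(f,g,h)&=\sup\sum_Q|Q|\av f_{r_1,3Q}\av g_{r_2,3Q}\av h_{3Q},\qquad\Sp=\Sp_{(1,1)},\\
\Sp^*(f,g,h)&=\sup\sum_Q|Q|\,\mm_Q^*\,\av h_{3Q},\qquad\mm^*_Q=\sup_{j\ge0}\av f_{3Q^{(j)}}\av g_{3Q^{(j)}} .
\end{align*}
The form $\Sp$ is symmetric, and $\Sp\le\Sp_{\vec r}$. We quote three facts.

\begin{itemize}
\item[(W1)] \cite{Nie} If $\int|uh|\le\Sp_{\vec r}(F,G,h)$ for all bounded $h$ with compact support, then
\[
\|uv_1v_2\|_p\lesssim[\vec v]^\lambda\|Fv_1\|_{p_1}\|Gv_2\|_{p_2},\qquad\lambda=\max\Big\{\frac{p_1}{p_1-r_1},\frac{p_2}{p_2-r_2},p\Big\},
\]
where a quotient is read as $1$ if $p_i=\infty$.
\item[(W2)] \cite{LOPTT,Nie} The operator $\MM(F,G)=\sup_Q\av F_Q\av G_Q1_Q$ satisfies $\|\MM(F,G)v_1v_2\|_p\le C_{\vec v}\|Fv_1\|_{p_1}\|Gv_2\|_{p_2}$ for $\vec v\in A_{\vec p}$. Also $(v_1v_2)^p\in A_\infty$.
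\item[(W3)] \cite{CMP} If $\|u\|_{L^1(\omega)}\le C_\omega\|u'\|_{L^1(\omega)}$ for all $\omega\in A_\infty$, with $C_\omega$ depending only on the $A_\infty$ constant, then the same holds in $L^p(\omega)$ for all $0<p<\infty$.
\end{itemize}

Say that $\nu$ has \emph{type $(\eta,a)$} if
\[
\int\nu(x,y)\dd y=0,\qquad|\nu|+|\nabla_y\nu|\lesssim\av x^{-2d-\eta}\Big(1+\frac{|y|}{\av x}\Big)^{-d-a}.
\]
An $\eta$-molecule with mean zero in $y$ has type $(\eta,d+\eta)$. A \emph{rapid wavelet} is a rapid function on $\R^d$ with mean zero. Put $\theta=\max\{0,\frac1{r_1}+\frac1{r_2}-1\}\le1$. The next proposition is proved in Section \ref{s:sparse}.

\begin{proposition}\label{p:sparse}
Let $u,u'$ be rapid wavelets and $f,g,h$ bounded functions.
\begin{itemize}
\item[1.] If the functions $\nu^z$ have type $(\eta,a)$ with $\eta>0$ and $a>d\theta$, then
\[
\int_{Z^d}|\ip f{u_z}|\,|\ip{g\otimes h}{\nu^z_z}|\dd\mu(z)\lesssim\Sp_{\vec r}(f,g,h).
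\]
\item[2.] Fix $A\ge1$ and let $\mm(z)=\av f_{B(w,At)}\av g_{B(w,At)}$. For $b\in\BMO$,
\[
\int_{Z^d}|\ip b{u_z}|\,\mm(z)\,|\ip h{u'_z}|\dd\mu(z)\lesssim\|b\|_\BMO\,\Sp(f,g,h).
\]
The same holds with $\mm^*(z)=\sup_{s\ge t}\av f_{B(w,s)}\av g_{B(w,s)}$ and $\Sp^*$ in place of $\mm$ and $\Sp$.
\end{itemize}
\end{proposition}

\subsection{Weighted Sobolev estimates}
Let $D^\sigma$ be the multiplier $|\xi|^\sigma$, and $\nabla^j$ the vector of all partial derivatives of order $j$. We treat two cases together:
\begin{itemize}
\item[(I)] $\sigma$ is an integer, $\DD=\nabla^\sigma$, and $r_1=r_2=1$;
\item[(II)] $\sigma>0$, $\DD=D^\sigma$, and $\frac1{r_1}+\frac1{r_2}<1+\frac\sigma d$.
\end{itemize}

\begin{theorem}\label{t:sob}
Let $\Lambda(f,g,h)=\ip{T(f,g)}h$ be a $(k_1,k_2,\delta)$ CZ form, and let $0\le\sigma\le k$. Suppose that $D^{\sigma-|\gamma|}b^0_\gamma\in\BMO$ for $|\gamma|\le\sigma$. In either case, for $\vec v\in A_{\vec p,\vec r}$ and $f,g\in\Sch$,
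\begin{multline}\label{e:sob}
\|\DD T(f,g)v_1v_2\|_p\lesssim[\vec v]^\lambda\Big(\|(\DD f)v_1\|_{p_1}\|gv_2\|_{p_2}+\|fv_1\|_{p_1}\|(\DD g)v_2\|_{p_2}\\
+\sum_{|\gamma|\le\sigma}\|D^{\sigma-|\gamma|}b^0_\gamma\|_\BMO\|(\nabla^{|\gamma_1|}f)v_1\|_{p_1}\|(\nabla^{|\gamma_2|}g)v_2\|_{p_2}\Big).
\end{multline}
If $\sigma$ is not an integer, then also
\begin{equation}\label{e:sob2}
\|D^\sigma T(f,g)v_1v_2\|_p\le C_{\vec v}\big\|(|f|+|D^\sigma f|)v_1\big\|_{p_1}\big\|(|g|+|D^\sigma g|)v_2\big\|_{p_2}.
\end{equation}
\end{theorem}

This gives the Sobolev theorem announced in the introduction of \cite{DGW}. For noninteger $\sigma$, \eqref{e:sob2} is that estimate with smaller norms on the right, and it covers all of $A_{\vec p}$ when $\sigma>d$. For integer $\sigma$, case (I) is that estimate in its precise form \cite[\S4.2]{DGW}, which uses partial derivatives, with the same power of $[\vec v]$. Section \ref{s:comments} explains why partial derivatives are needed there.

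\begin{lemma}\label{l:frac}
If $N$ is a $\rho$-molecule, $0<\sigma<\rho$ and $\sigma\le L$, then $D^\sigma_yN$ has type $(\rho,\sigma)$.
\end{lemma}

\begin{proof}
Fix $x$, put $R=\av x$, and let $u(y)=R^{2d+\rho}\partial_y^\alpha N(x,y)$ with $|\alpha|\le1$. The function $u$ and its derivatives are $O(\av{y/R}^{-2d-\rho})$. Since $\widehat\psi\ge0$ is radial and vanishes to high order at the origin,
\[
D^\sigma u=c_\sigma\int_0^\infty\tau^{-\sigma}\,\psi_\tau*u\,\frac{\dd\tau}\tau .
\]
Let $\tau_0=\max\{R,|y|/2\}$. For $\tau\le\tau_0$ we have $|\psi_\tau*u(y)|\lesssim\min\{\tau^{L+1},1\}\av{y/R}^{-2d-\rho}$. For $\tau>\tau_0$ we use $|\psi_\tau*u|\lesssim(R/\tau)^d$. As $R\ge1$, integration gives $|D^\sigma u(y)|\lesssim\av{y/R}^{-d-\sigma}$. The integral also converges in $L^1$, so $D^\sigma u$ has mean zero.
\end{proof}

\subsubsection{Proof of \eqref{e:sob}}
We split $\Lambda(f,g,\DD h)$ into finitely many terms and bound each by a sparse form. Here $h\in\Sch$, and vectors are handled componentwise. In case (II) we take $\widehat h$ to vanish near the origin, as in the definition of $D^\sigma T(f,g)$.

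By the maximal theorem, each sparse form that occurs is continuous in $h\in L^{q'}$ for large finite $q$. So each term is given by a function in $L^q$, and its bound extends to all $h\in L^{q'}$. Then (W1), applied term by term, yields \eqref{e:sob}.

For $\sigma=0$, Proposition \ref{p:sparse} bounds every term of Theorem \ref{t:rep} by $\Sp(f,g,h)$. Let $\sigma>0$, and choose $\rho$ with $\sigma<\rho<\min\{\lfloor\sigma\rfloor+1,k+\delta\}$. Add to the three forms representing $\Lambda_0$ all paraproducts except those with $i=0$ and $|\gamma|\le\sigma$. This gives
\[
\Lambda=V_0+V_1^{1*}+V_2^{2*}+\sum_{|\gamma|\le\sigma}\Pi_{b^0_\gamma,\gamma},
\]
where each $V_i$ is a form \eqref{e:V} built on $\rho$-molecules. Those of $V_0$ are balanced, because $\Theta^\gamma$ annihilates the polynomials of degree less than $|\gamma|$.

Since $n$ is large, $D^s\phi$, $D^s\psi$ and $D^s\partial^{-\gamma}\phi$ are rapid wavelets for $|s|\le L$ and $\gamma\in\Gamma$. In both cases (I) and (II) there are thus rapid wavelets $\phi',\tilde\phi,\tilde\psi$ with
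\[
\ip{\DD h}{\phi_z}=t^{-\sigma}\ip h{\phi'_z},\qquad\ip f{\phi_z}=t^\sigma\ip{\DD f}{\tilde\phi_z},\qquad\ip g{\psi_z}=t^\sigma\ip{\DD g}{\tilde\psi_z}.
\]
In case (I) the last two are obtained by integrating by parts in $\phi=\Delta^n\phi_0$ and $\psi=\Delta^{2n}(\phi_0*\phi_0)$. The third identity implies, for every molecule $N$,
\begin{equation}\label{e:move}
\ip{f\otimes g}{((\Phi\otimes\psi)_s*N)_z}=(st)^\sigma\ip{f\otimes\DD g}{((\Phi\otimes\tilde\psi)_s*N)_z}.
\end{equation}

\emph{The form $V_0$.} Split its molecules $N^z$ by \eqref{e:split}. By \eqref{e:move}, the second half contributes to $V_0(f,g,\DD h)$ the amount
\[
\int_{Z^d}\ip{f\otimes\DD g}{\nu^z_z}\ip h{\phi'_z}\dd\mu(z),\qquad\nu^z=\int_0^\infty s^\sigma(\Phi\otimes\tilde\psi)_s*N^z\,\frac{\dd s}s .
\]
By Lemma \ref{l:conv}, $\nu^z$ is an $\eta$-molecule for $0<\eta<\rho-\sigma$, and it has mean zero in $y$. Proposition \ref{p:sparse} gives the bound $\Sp(f,\DD g,h)$. The first half is bounded by $\Sp(\DD f,g,h)$ in the same way.

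\emph{The forms $V_1,V_2$.} Denoting the molecules of $V_2$ by $N^z$, we have
\[
V_2^{2*}(f,g,\DD h)=\pm\int_{Z^d}\ip{f\otimes h}{(\DD_yN^z)_z}\ip{\DD g}{\tilde\phi_z}\dd\mu(z).
\]
In case (I), $\DD_yN^z$ has type $(\rho,d+\rho)$. In case (II) it has type $(\rho,\sigma)$ by Lemma \ref{l:frac}, and $\sigma>d\theta$. Proposition \ref{p:sparse}, with $r_1$ and $r_2$ exchanged, gives the bound $\Sp_{\vec r}(f,\DD g,h)$. Symmetrically, $V_1^{1*}$ contributes $\Sp_{\vec r}(\DD f,g,h)$.

\emph{The paraproducts with $|\gamma|\le\sigma$.} With the rapid wavelet $u=D^{|\gamma|-\sigma}\partial^{-\gamma}\phi$,
\begin{equation}\label{e:lowpara}
\Pi_{b^0_\gamma,\gamma}(f,g,\DD h)=\int_{Z^d}\ip{D^{\sigma-|\gamma|}b^0_\gamma}{u_z}\;t^{-|\gamma|}\ip{f\otimes g}{\Theta^\gamma_z}\;\ip h{\phi'_z}\dd\mu(z).
\end{equation}
The moments of $\vartheta^\alpha$ and Poincar\'e's inequality give $|\ip f{\vartheta^\alpha_z}|\lesssim t^{|\alpha|}\av{\nabla^{|\alpha|}f}_{B(w,At)}$ for a fixed $A$. Proposition \ref{p:sparse} now bounds \eqref{e:lowpara} by $\|D^{\sigma-|\gamma|}b^0_\gamma\|_\BMO\,\Sp(\nabla^{|\gamma_1|}f,\nabla^{|\gamma_2|}g,h)$. \qed

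\subsubsection{Proof of \eqref{e:sob2}}
Only the terms \eqref{e:lowpara} need a new estimate, and now $|\gamma|<\sigma$. Let $F=|f|+|D^\sigma f|$ and $G=|g|+|D^\sigma g|$, and form $\mm^*$ from $F$ and $G$. We claim that
\begin{equation}\label{e:claim}
|\ip{f\otimes g}{\Theta^\gamma_z}|\lesssim t^{|\gamma|}\mm^*(z).
\end{equation}
This is clear for $t\ge1$. For $t<1$, stop the telescoping \eqref{e:split} at $s=1/t$:
\[
\Theta^\gamma=(\Phi\otimes\Phi)_{1/t}*\Theta^\gamma+\int_0^{1/t}(\psi\otimes\Phi+\Phi\otimes\psi)_s*\Theta^\gamma\,\frac{\dd s}s .
\]
If $\Xi$ is rapid and $\bar s=\max\{s,1\}$, the moments and compact support of $\Theta^\gamma$ give
\[
|\Xi_s*\Theta^\gamma(X)|\lesssim\bar s^{-2d-|\gamma|}\av{X/\bar s}^{-2d-1}.
\]
Summing over annuli, $\ip{F\otimes G}{|\Xi_s*\Theta^\gamma|_z}\lesssim\bar s^{-|\gamma|}\mm^*(z)$. By \eqref{e:move} and its mirror image, the left side of \eqref{e:claim} is at most a constant times
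\[
\mm^*(z)\Big(t^{|\gamma|}+\int_0^{1/t}(st)^\sigma\bar s^{-|\gamma|}\frac{\dd s}s\Big)\lesssim t^{|\gamma|}\mm^*(z).
\]

By \eqref{e:claim} and Proposition \ref{p:sparse}, the function $T_\gamma$ representing \eqref{e:lowpara} satisfies $\int|T_\gamma h|\lesssim\Sp^*(F,G,h)$. If $\omega\in A_\infty$, then $\omega(3Q)\lesssim\omega(E_Q)$ for the cubes of a sparse family. Also $\mm^*_Q\le\MM(F,G)$ on $Q$. Letting $h$ increase to $\omega$ gives $\int|T_\gamma|\omega\lesssim\int\MM(F,G)\omega$. Now apply (W3) and (W2). \qed

\section{Sparse Bounds for Intrinsic Forms}\label{s:sparse}

Fix $0<\eps<1$. For a dyadic cube $Q$, let $c_Q(f)$ be the supremum of $|\ip fu|$ over all $u$ supported in $3Q$ with
\[
\int u=0,\qquad|u(x)-u(x')|\le\ell(Q)^{-d-\eps}|x-x'|^\eps .
\]
Put $\mm_Q=\av f_{3Q}\av g_{3Q}$. Directly from the definitions,
\begin{equation}\label{e:raise}
c_Q(f)\lesssim\av f_{3Q},\qquad c_Q(f)\le2^{l(d+1)}c_{Q^{(l)}}(f),\qquad\av f_{3Q}\le2^{ld}\av f_{3Q^{(l)}} .
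\end{equation}
The function $(\sum_Qc_Q(f)^21_Q)^{1/2}$ is a dyadic version of Wilson's intrinsic square function, by which it is pointwise dominated. It is therefore of weak type $(1,1)$ \cite{Wil}. The following proof is a standard stopping argument on averages and square functions; compare \cite[\S2]{DGW2}.

\begin{lemma}\label{l:stop}
For integers $j,m\ge0$,
\begin{gather}
\sum_Q|Q|\,c_Q(f)\av g_{3Q^{(j)}}c_{Q^{(j+m)}}(h)\lesssim(1+j+m)2^{md\theta}\,\Sp_{\vec r}(f,g,h),\label{e:stop1}\\
\sum_Q|Q|\,c_Q(b)\,\mm_Q\,c_Q(h)\lesssim\|b\|_\BMO\,\Sp(f,g,h).\label{e:stop2}
\end{gather}
The second bound also holds with $\mm^*_Q$ and $\Sp^*$.
\end{lemma}

\begin{proof}
We may assume that the sums are finite. For a dyadic cube $P$, let $I(P)$ be the part of the sum in \eqref{e:stop1} with $Q^{(j+m)}\subset P$, and set
\[
\lambda_1=\av f_{r_1,3P},\qquad\lambda_2=\av g_{r_2,3P},\qquad\lambda_3=\av h_{3P}.
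\]
Let $S$ run over the maximal dyadic subcubes of $P$ for which one of these three averages, taken over $3S$, exceeds $C$ times its value over $3P$, or
\[
\sum_{S\subset Q\subset P}c_Q(f)^2>(C\lambda_1)^2,\qquad\text{or}\qquad\sum_{S\subset Q\subset P}c_Q(h)^2>(C\lambda_3)^2 .
\]
Only the values of the functions on $3P$ are involved. By the weak type of the maximal and square functions, $\sum|S|\le|P|/2$ for large $C$. It suffices to show that
\begin{equation}\label{e:iter}
I(P)\le C'(1+j+m)2^{md\theta}|P|\lambda_1\lambda_2\lambda_3+\sum_SI(S).
\end{equation}
Indeed, iterating \eqref{e:iter} from the maximal cubes among the $Q^{(j+m)}$ produces a sparse family.

Call a dyadic subcube of $P$ \emph{good} if it lies in no $S$. The ancestors of a good cube within $P$ are good. The terms with $Q$ good add up to
\[
\int_P\ \sum_{Q\ni x\text{ good}}c_Q(f)\av g_{3Q^{(j)}}c_{Q^{(j+m)}}(h)\dd x\lesssim|P|\lambda_1\lambda_2\lambda_3,
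\]
by the Cauchy--Schwarz inequality at each $x$.

The terms of $I(P)$ that remain, outside $\sum_SI(S)$, have $Q\subset S\subsetneq Q^{(j+m)}$ for some $S$. For each $S$ this allows at most $j+m$ values of $\ell(Q)$. Fix $S$ and one such value. The cube $Q^{(j+m)}$ is good, so $c_{Q^{(j+m)}}(h)\lesssim\lambda_3$. On $S$, define
\[
\tilde f=\sum_Q\av f_{3Q}1_Q,\qquad\tilde g=\sum_Q\av g_{3Q^{(j)}}1_Q .
\]
Then
\[
\av{\tilde f}_{r_1,S}\lesssim\lambda_1,\qquad\av{\tilde g}_{r_2,S}\lesssim\lambda_2,\qquad\|\tilde g\|_\infty\lesssim2^{md/r_2}\lambda_2 .
\]
The first two bounds follow from Jensen's inequality, since the parent of $S$ is good; if $Q^{(j)}\supsetneq S$, use instead that $Q^{(j)}$ is good. The third holds because $Q^{(j+m)}$ is good. The last two give $\av{\tilde g}_{r_1',S}\lesssim2^{md\theta}\lambda_2$. By H\"older's inequality, $\int_S\tilde f\tilde g\lesssim2^{md\theta}|S|\lambda_1\lambda_2$. Summing over $\ell(Q)$ and $S$ proves \eqref{e:iter}.

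For \eqref{e:stop2}, take $j=m=0$, so that the last class of terms is empty. Stop on the averages of $f,g,h$ and on the square functions of $h$ and $b$. For $b$ use the level $C\|b\|_\BMO$, which is possible because $c_Q$ ignores constants. Good cubes satisfy $\mm_Q\lesssim\mm_P$ and $\mm^*_Q\lesssim\mm^*_P$, and the Cauchy--Schwarz inequality concludes as before.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sparse}]
Partition $Z^d$ into the sets $Q\times(\ell(Q)/2,\ell(Q)]$, each of measure $|Q|\log2$. Let $z$ lie in the set belonging to $Q$. If $\int u=0$ and $|u|+|\nabla u|\lesssim\av{2^{-j}x}^{-d-a}$ with $j\ge0$ and $a>\eps$, then
\begin{equation}\label{e:atoms}
|\ip h{u_z}|\lesssim2^{j(d+\eps)}\sum_{m\ge0}2^{-m(a-\eps)}c_{Q^{(j+m)}}(h).
\end{equation}
This is the usual decomposition into compactly supported pieces, as in \cite{Wil}. Take $0\le\chi\in C_c^\infty(B(0,1))$ equal to $1$ on $B(0,\frac12)$, and put $\chi^m=\chi(2^{-j-m}\cdot)$. Let $u^m=\chi^m(u-a_m)$, where $a_m=\int\chi^mu/\int\chi^m=O(2^{-m(d+a)})$, and let $u^{-1}=0$. Then $u=\sum_{m\ge0}(u^m-u^{m-1})$. The $m$-th term has mean zero and is supported in $B(0,2^{j+m})$. Its size and gradient, hence its $\eps$-H\"older seminorm, are $O(2^{-m(d+a)})$. This proves \eqref{e:atoms}, for $h$ bounded or in $\BMO$.

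In particular, a rapid wavelet $u$ satisfies
\[
|\ip f{u_z}|\lesssim\sum_{l\ge0}2^{-l(3d+2)}c_{Q^{(l)}}(f).
\]
If $\nu$ has type $(\eta,a)$, apply \eqref{e:atoms} to $\nu(x,\cdot)$ for $\av x\sim2^j$ and integrate in $x$:
\[
|\ip{g\otimes h}{\nu_z}|\lesssim\sum_{j,m\ge0}2^{-j(\eta-\eps)-m(a-\eps)}\av g_{3Q^{(j)}}c_{Q^{(j+m)}}(h).
\]
Multiply the last two estimates and sum over $Q$ with weight $|Q|$. By \eqref{e:raise}, replacing $Q$ with $Q^{(l)}$ in the factors involving $g$ and $h$ costs $2^{l(2d+1)}$. After reindexing, the sum over $Q$ is the one in \eqref{e:stop1}. The series in $l,j,m$ converges if we choose $\eps<\min\{\eta,a-d\theta\}$. This proves part 1.

For part 2, note that $\mm(z)\lesssim\mm_{Q^{(l_0)}}$ if $2^{l_0}\ge A$, and $\mm^*(z)\lesssim\mm^*_Q$. Expand the two wavelets as above, with indices $l$ and $l'$, and pass to $Q^{(l+l'+l_0)}$ in all three factors. This costs $O(2^{(l+l')(3d+1)})$, so \eqref{e:stop2} finishes the proof.
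\end{proof}

\section{Comments}\label{s:comments}

The proof of Theorem \ref{t:rep} uses less than Definition \ref{d:cz} provides. It goes through unchanged with $L$ replaced by $k$ and $\Gamma$ by $\{\gamma:|\gamma|\le k\}$. So a kernel of smoothness $(k,\delta)$ and testing conditions of total degree at most $k$ are enough. The estimate for $V[\Lambda^{i*}]$ uses smoothness of the kernel only in $x_i$.

Finally, we explain the treatment of integer $\sigma$ in Theorem \ref{t:sob}. The informal statement in the introduction of \cite{DGW} writes $D^\sigma$ for all orders. For odd $\sigma<d$ it has to be read with $\nabla^\sigma$, because of the obstruction known from the Kato--Ponce inequality \cite{GO}. The pointwise product is a CZ form with zero kernel and zero symbols. For real nonzero $f\in C_c^\infty$ and odd $\sigma$, one has $|D^\sigma(f^2)(x)|\sim|x|^{-d-\sigma}$ at infinity, and this is not in $L^p$ for $\frac12<p\le\frac d{d+\sigma}$. We therefore measure derivatives of integer order by $\nabla^j$ in \eqref{e:sob}. We do not claim that they can be replaced by $D^j$ when $\sigma$ is an integer, nor that \eqref{e:sob2} holds with the constant $[\vec v]^\lambda$.

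\end{document}
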